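\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\smat}[4]{\big(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\big)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Hecke fields in large weight and the halo}
\author{Claude}
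\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a level and a Nebentypus that is primitive and wildly ramified at some prime. We prove that, as the weight tends to infinity, no number field of bounded degree contains the Fourier coefficients of a positive proportion of the newforms.
\end{abstract}

\maketitle

\section{Introduction}

This paper uses the geometry of the eigencurve near the boundary of the weight space to study the fields of definition of classical modular forms. Let $p$ be any prime and fix an embedding $\overline\Q\hookrightarrow\overline\Q_p$. We write $v$ and $|\cdot|$ for the valuation and the norm of $\overline\Q_p$, with $v(p)=1$ and $|p|=1/p$. Let $N$ be prime to $p$, and let $\chi$ be a Dirichlet character modulo $Np^m$ whose $p$-part $\epsilon$ has conductor $p^m$. Denote by $\mF_k$ the set of normalized newforms of weight $k$, character $\chi$ and level dividing $Np^m$. When $\chi(-1)=(-1)^k$, the size of $\mF_k$ grows linearly with $k$.

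The Fourier coefficients of $f\in\mF_k$ generate a number field $\Q(f)$, its \emph{Hecke field}. Maeda's conjecture \cite{HM} and its generalizations (see \cite{Ts,BDDMM}) suggest that the newforms of a fixed level fall into boundedly many Galois orbits in each weight. A much weaker expectation is the following.

\begin{conjecture}\label{conj}
For every $d\ge1$, the number of $f\in\mF_k$ with $[\Q(f):\Q]\le d$ is $o(k)$ as $k\to\infty$.
\end{conjecture}

In particular, the forms with coefficients in any one number field should have density zero. Our main result establishes this, uniformly in the field, for every tame level and every wildly ramified $\epsilon$.

\begin{theorem}\label{mainthm}
Suppose that $m\ge2$. Then for every $d\ge 1$,
\[
\max_{[E:\Q]\le d}\ \#\{f\in\mF_k : a_p(f)\in E\}=o(k)\qquad\text{as }k\to\infty,
\]
where $E$ runs over the subfields of $\overline\Q$ of degree at most $d$.
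\end{theorem}

\begin{remark}
\begin{enumerate}
\item When the weight is fixed and the level grows (prime to a fixed $\ell$), the analogue of Conjecture \ref{conj} is a theorem of Serre \cite{Se97}. See \cite{Roy,MS,BPR,KMRX} for quantitative results. These works combine the equidistribution of $a_\ell(f)$ with the scarcity of algebraic integers of bounded degree and size. In large weight there are exponentially many candidates for $a_\ell(f)$ and only about $k$ forms, so that argument gives nothing, even for $E=\Q$.
\item Hida \cite{Hi} studied Hecke fields along an ordinary family, and we take from him the idea of playing the Weil number $a_p(f)$ against its $p$-adic analytic variation. An ordinary family has boundedly many members in each weight, whereas Theorem \ref{mainthm} concerns forms whose slopes grow linearly with $k$.
\item The halo theorem is due to Liu--Wan--Xiao \cite{LWX} for definite quaternion algebras and to Diao--Yao \cite{DY} for $\GL_2$. We need one of its consequences for tame level $\Gamma_1(N)$ and all $p$. Sections \ref{sec:symb} and \ref{sec:NP} derive it by their method.
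\item We do not prove Conjecture \ref{conj}. The theorem leaves open the possibility that a positive proportion of the forms have Hecke fields of bounded degree, with the number of distinct fields tending to infinity. It says nothing about squarefree levels, and the proof gives no rate of convergence.
\end{enumerate}
\end{remark}

The proof goes as follows. The $U_p$-eigenvalues in weight $k$ with slope in $[s,s+1)$, once divided by $p^s$, turn out to be the zeros of a function that is locally analytic in both $k$ and $s$. We obtain this function as a Fredholm determinant, by extending the action of $U_p$ from polynomials to Laurent series centered at the monomial $z^s$. If the theorem fails, some analytic branch $X(k,s)$ has the property that $p^sX(k,s)$ is a Weil number in $E$ for a positive proportion of the integers $s\le k$. These Weil numbers lie in a group of rank at most $d$, with coordinates of size $O(k)$. Comparing divided differences of several orders, in the spirit of Bombieri--Pila \cite{BP}, we show that $\log X(k,s)$ is linear in $s$, with a linear coefficient independent of $k$. It follows that multiplication by some constant $\gamma$ with $v(\gamma)>0$ carries an irreducible component of the spectral curve to another one. This is impossible, because every component has points of arbitrarily small slope in the halo.

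Here are two consequences. The first is a restatement of the theorem.

\begin{corollary}
Suppose that $m\ge2$ and let $\delta>0$. If $\mF'_k\subset\mF_k$ has at least $\delta k$ elements, then the degree of the field generated by the $a_p(f)$ for $f\in\mF'_k$ tends to infinity with $k$.
\end{corollary}

\begin{corollary}
Fix $M$ and $d$. Consider the newforms of weight $k$ on $\Gamma_1(M)$ whose local component at some prime $p$ is a principal series $\pi(\chi_1,\chi_2)$ with $\chi_1/\chi_2$ of conductor at least $p^2$. The number of these with coefficients in $E$ is $o(k)$, uniformly for $[E:\Q]\le d$.
\end{corollary}

Indeed, twisting by one of finitely many Dirichlet characters puts such a form into one of finitely many sets $\mF_k$ with $m\ge 2$. For example, when $3\nmid N$, only $o(k)$ of the newforms on $\Gamma_0(81N)$ that are principal series at $3$ have rational coefficients. Compare the finiteness conjecture of Roberts \cite{Rob}.

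\section{Partial modular symbols}\label{sec:symb}

We recall the partial modular symbols of \cite{BD}, used as in \cite{DY}. Replacing $N$ by a multiple only enlarges $\mF_k$, so we assume from now on that $N\ge5$. We also assume $m\ge2$, and we write $w=k-2$ throughout.

\subsection{Basic definitions}
Let $\mG$ be the group of matrices $\smat abcd\in\GL_2(\Z[1/p])$ with positive determinant and $N\mid c$. Fix a non-empty proper $\mG$-stable subset $C\subset\mathbb P^1(\Q)$, for instance $C=\Z_{(l)}$ for a prime $l\mid N$. Let $\Delta^0_C$ be the group of degree zero divisors supported on $C$.

\begin{lemma}\label{lem:free}
If $\Gamma\subset\Gamma_1(N)$ has finite index, then $\Delta_C^0$ is a free $\Z[\Gamma]$-module of finite rank.
\end{lemma}

\begin{proof}
The group $\Gamma$ is the fundamental group of a punctured surface, and at least one puncture is not in $\Gamma\backslash C$. So $\Gamma$ has a free basis $c_1,\dots,c_u,b_1,\dots,b_r$ in which the $c_i$ generate the stabilizers of representatives $x_1,\dots,x_u$ of $\Gamma\backslash C$. The Bass--Serre tree of this decomposition has vertex set $C$. Its edges are the translates of $(x_1,x_i)$ for $i>1$ and of $(x_1,b_jx_1)$, and $\Gamma$ permutes them freely. The boundary map identifies its module of $1$-chains with $\Delta^0_C$.
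\end{proof}

Let $\mP_w$ be the space of polynomials in $z$ of degree at most $w$, with the left action
\[
(\gamma P)(z)=(a+cz)^wP\Big(\frac{b+dz}{a+cz}\Big),\qquad \gamma=\smat abcd .
\]
The group $\mG$ acts on $\Hom(\Delta^0_C,\mP_w^\vee)$ by $(\phi|\gamma)(D)(P)=\phi(\gamma D)(\gamma P)$. Put $\Gamma_m=\Gamma_1(N)\cap\Gamma_0(p^m)$ and
\[
S_k(\epsilon)=S_k(\epsilon,C)=\{\phi:\ \phi|\gamma=\epsilon(d)\phi\text{ for all }\gamma=\smat abcd\in\Gamma_m\}.
\]
This space is defined over $\Q(\epsilon)$, and we extend scalars without comment. It carries the operator $U_p=\sum_{a=0}^{p-1}u_a$, where $u_a=\smat1a0p$.

A cusp form $f$ of weight $k$ and character $\chi$ defines the symbol $\phi_f(D)(P)=\int_Df(z)P(-z)\,dz$. The map $f\mapsto\phi_f$ commutes with $U_p$. It is injective, because for $x\in C$ the cocycle $\gamma\mapsto\phi_f(\{\gamma x\}-\{x\})$ represents the Eichler--Shimura class of $f$. Thus the forms in $\mF_k$ give linearly independent $U_p$-eigenvectors in $S_k(\epsilon)$. Their eigenvalues $a_p(f)$ are algebraic integers, all of whose complex absolute values equal $p^{(k-1)/2}$ \cite[Theorem 3]{Li}. In particular $a_p(f)$ divides $p^{k-1}$.

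\subsection{The Atkin--Lehner involution}
The matrix $W=\smat0{-1}{Np^m}0$ normalizes $\mG$ and $\Gamma_m$. It gives an isomorphism $S_k(\epsilon,C)\cong S_k(\epsilon^{-1},W^{-1}C)$, under which $U_p$ on the target corresponds to
\[
U_p'=\sum_{b=0}^{p-1}u'_b,\qquad u'_b=Wu_bW^{-1}=\smat p0{-Np^mb}1 .
\]

\begin{lemma}\label{lem:AL}
On $S_k(\epsilon)$ we have $U_p'U_p=U_pU_p'=p^{k-1}$.
\end{lemma}

\begin{proof}
With $c=-Np^{m-1}b$ we have
\[
u'_bu_a=p\begin{pmatrix}1-ac&a\\-ac^2&1+ac\end{pmatrix}\begin{pmatrix}1&0\\c&1\end{pmatrix}.
\]
The first matrix on the right lies in $\Gamma_m$, since $m\ge2$. As $\epsilon$ is primitive, $\sum_a\epsilon(1+ac)$ vanishes for $b\ne0$, and it equals $p$ for $b=0$. The scalar $p$ acts by $p^{k-2}$. This proves one identity, and the other follows because the space has finite dimension.
\end{proof}

\subsection{The matrices of $U_p$ and $U_p'$}\label{ss:matrices}
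Choose a $\Z[\Gamma_m]$-basis $D_1,\dots,D_t$ of $\Delta^0_C$. It identifies $S_k(\epsilon)$ with the dual of $\mP_w^{\,t}$. Expanding $u_aD_i$ in this basis, we see that the transpose of $U_p$ is a $t\times t$ matrix $\sU$ whose entries are $\Z[\epsilon]$-linear combinations of elements $\gamma^{-1}u_a$ with $\gamma\in\Gamma_m$. These combinations do not depend on $k$. In the same way, $U_p'$ gives a matrix $\sU'$.

Every element $\smat abcd$ occurring here has integer entries, determinant $p$ and $p^m\mid c$. Moreover,
\begin{equation}\label{eq:shape}
(v(a),v(d))=(0,1)\ \text{ in }\sU,\qquad (v(a),v(d))=(1,0)\ \text{ in }\sU'.
\end{equation}

\section{Estimates of the Newton polygon}\label{sec:NP}

The aim of this section is Proposition \ref{prop:notranslate}. Put $q=p$ if $p$ is odd and $q=4$ if $p=2$. Let $\Gamma=\Gamma_1(N)\cap\Gamma_0(q)$, and let $t_0$ be the rank of $\Delta^0_C$ over $\Z[\Gamma]$, so that $t=t_0p^m/q$.

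Fix a character $\omega$ of the torsion subgroup of $\Z_p^\times$. Let $\kappa:\Z_p^\times\to\Z_p[\![T]\!]^\times$ be the character extending $\omega$ with $\kappa(\exp q)=1+T$. Integral matrices of non-zero determinant with $q\mid c$ and $p\nmid a$ act on continuous functions on $\Z_p$ by
\begin{equation}\label{eq:action}
(\delta h)(z)=\kappa(a+cz)\,h\Big(\frac{b+dz}{a+cz}\Big).
\end{equation}
We use the following estimate from \cite[Proposition 3.14]{LWX} (see \cite[Lemma 4.1]{DY} for these conventions): if in addition $p\mid d$, then
\begin{equation}\label{eq:LWX}
\delta\binom zn=\sum_iP_{i,n}\binom zi\qquad\text{with}\qquad P_{i,n}\in(p,T)^{\max(i-\lfloor n/p\rfloor,\,0)}.
\end{equation}
As in Subsection \ref{ss:matrices}, the operator $U_p$ at level $\Gamma$ is given by a $t_0\times t_0$ matrix of $\Z$-linear combinations of such elements $\delta$. Write it in the Mahler basis and sum the principal minors. By \eqref{eq:LWX} this gives a series
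\begin{equation}\label{eq:F}
F(T,X)=\sum_{n\ge0}c_n(T)X^n,\qquad c_n\in(p,T)^{\lambda(n)},\qquad \lambda(n)=\sum_{i<n}\Big(\Big\lfloor\frac i{t_0}\Big\rfloor-\Big\lfloor\frac i{pt_0}\Big\rfloor\Big).
\end{equation}

\begin{lemma}\label{lem:divides}
Suppose that $\kappa$ specializes to $x\mapsto x^{k-2}\epsilon(x)$ at $T=T_k$. Then $\det(1-XU_p\mid S_k(\epsilon))$ divides $F(T_k,X)$.
\end{lemma}

\begin{proof}
Let $Q=p^m/q$. Let $\mP$ be the space of functions on $\Z_p$ that are polynomial of degree at most $w$ on each coset of $Q\Z_p$. It is stable under \eqref{eq:action} at $T=T_k$.

Choose $\varpi$ with $|\varpi|<1$ and $|\varpi|\ge|p|,|T_k|,|\xi-1|$ for all $\xi\in\mu_Q$. Let $\mathcal D$ be the Banach space with orthonormal basis $\varpi^{-n}\binom zn^\vee$. By \eqref{eq:LWX}, $U_p$ acts compactly on $\mathcal D^{t_0}$, with characteristic series $F(T_k,X)$. The functions $\binom zj\xi^z$ span $\mP$, and their Mahler coefficients are $O(|\varpi|^n)$. Hence there is a continuous $U_p$-equivariant surjection from $\mathcal D^{t_0}$ onto $(\mP^\vee)^{t_0}=\Hom_\Gamma(\Delta^0_C,\mP^\vee)$.

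Restriction to $\mP_w\subset\mP$ maps the latter space $U_p$-equivariantly to $S_k(\epsilon)$. It remains to see that this map is onto. For $\phi\in S_k(\epsilon)$, set
\[
\Phi(D)(h)=\sum_{a=0}^{Q-1}\phi(\beta_aD)(\beta_ah),\qquad\beta_a=\smat1a0Q .
\]
For $\gamma\in\Gamma$ we have $\beta_a\gamma\in\Gamma_m\beta_{a'}$ for a permutation $a\mapsto a'$, so $\Phi$ is $\Gamma$-invariant. Its restriction is $\phi|U_p^{v(Q)}$, and $U_p$ is invertible by Lemma \ref{lem:AL}.
\end{proof}

Call $n$ \emph{good} if the coefficient of $T^{\lambda(n)}$ in $c_n$ is a unit. For any $T$ with $0<v(T)<1$, \eqref{eq:F} gives $v(c_n(T))\ge\lambda(n)v(T)$, with equality exactly when $n$ is good.

\begin{lemma}\label{lem:halo}
There are arbitrarily large integers $\sigma$ such that the locus
\[
Z_\sigma=\{F(T,X)=0,\ \ v(X^{-1})\le\sigma v(T)\}
\]
is finite flat over the annulus $0<v(T)<1$.
\end{lemma}

\begin{proof}
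For this proof only, choose $\epsilon$ of conductor $q^2$ so that $x^{k-2}\epsilon$ extends $\omega$, where $k\ge2$ is arbitrary. Then $v(T_k)=1/\varphi(q)<1$, the dimension of $S_k(\epsilon)$ is $n_k=(k-1)qt_0$, and
\[
\lambda(n_k)v(T_k)=(k-1)n_k/2 .
\]
By Lemma \ref{lem:divides}, the slopes on $S_k(\epsilon,C)$ add up to at least this number. So do the slopes on $S_k(\epsilon^{-1},W^{-1}C)$, which has the same dimension. By Lemma \ref{lem:AL}, both inequalities are equalities.

Hence the Newton polygon of $F(T_k,X)$ meets its convex lower bound $\lambda(n)v(T_k)$ at $n=n_k$. If $n_k$ is not a vertex, the whole segment through it lies on the lower bound. In either case some $n\ge n_k$ is good.

Let $n$ be good and put $\sigma=\lambda(n+1)-\lambda(n)$. Let $n'\geq n$ be the largest good index with $\lambda(n')-\sigma n'=\lambda(n)-\sigma n$. Over every closed subannulus, the series $T^{\sigma n-\lambda(n)}F(T,T^{-\sigma}Y)$ is distinguished of degree $n'$ in $Y$. Now apply Weierstrass preparation.
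\end{proof}

\begin{proposition}\label{prop:notranslate}
Let $\gamma\in\overline\Q_p^\times$ satisfy $v(\gamma)>0$, and let $h\ge0$. There are only finitely many $k$ for which $U_p$ has two eigenvalues $\alpha$ and $\gamma\alpha$ on $S_k(\epsilon)$ with $v(\alpha)\le h$.
\end{proposition}

\begin{proof}
Suppose there are infinitely many. We may assume that they all give the same $\omega$. The points $(T_k,(\gamma\alpha)^{-1})$ lie in an affinoid and satisfy $F(T,X)=F(T,\gamma X)=0$. So these two curves have a common irreducible component $Z$. Since $F$ has integral coefficients, the second equation gives $v(X^{-1})\ge v(\gamma)$ on all of $Z$.

An irreducible component of a Fredholm hypersurface is again a Fredholm hypersurface (\cite[\S1.3]{CM}, \cite[\S4.2]{Con}), so its image in the weight disc is Zariski open. Thus $Z$ has a point with $0<v(T)<1$. For a large $\sigma$ as in Lemma \ref{lem:halo}, a neighborhood of this point in $Z$ lies in $Z_\sigma$. Then $Z$ contains an irreducible component of $Z_\sigma$, and this component surjects onto the annulus. Letting $v(T)\to0$, we find points of $Z$ with $v(X^{-1})<v(\gamma)$, a contradiction.
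\end{proof}

\section{Variation in the slope}\label{sec:slope}

Let $\fX=\varprojlim\Z/(p-1)p^j\Z$. By a \emph{disc} about $x_0\in\fX$ we mean the rigid disc $x=x_0+(p-1)p^ju$, $|u|\le1$, for some $j\ge2$. On such a disc the function $a^x$ is analytic of norm $1$ for $a\in\Z_p^\times$. The function $\lfloor r/p^j\rfloor!\binom xr$ is integral there \cite{Am}, so $\binom xr$ has norm at most $p^{r/4}$. We work over a large finite extension $L$ of $\Q_p$.

\begin{proposition}\label{prop:D}
Each point of $\fX^2$ has a polydisc neighborhood $B$, with an analytic function $D(w,s,X)$ on $B\times\G_m$, such that the following holds. Let $(w,s)\in B$ be a pair of integers with $0\le s\le w$, and suppose that $0<s+v(X)<w+1$. Then $D(w,s,X)=0$ if and only if $p^sX$ is an eigenvalue of $U_p$ on $S_{w+2}(\epsilon)$. In that case the order of vanishing in $X$ is at least the dimension of the eigenspace.
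\end{proposition}

The proof occupies the next two subsections. It starts from the matrix of $U_p$ on monomials, which was used at wildly ramified weights in \cite{WXZ}.

\subsection{The action on Laurent series}
Put $y=\rho z$, where $v(\rho)=(m+1)/2$. For $\delta=\smat abcd$ occurring in $\sU$, respectively in $\sU'$, define
\begin{align*}
e_\delta(w,n)&=a^{w-n}(d/p)^n\Big(1+\frac c{a\rho}y\Big)^{w-n}\Big(1+\frac{b\rho}dy^{-1}\Big)^n,\\
e'_\delta(w,n)&=(a/p)^{w-n}d^n\Big(1+\frac{pc}{a\rho}y\Big)^{w-n}\Big(1+\frac{b\rho}{pd}y^{-1}\Big)^n.
\end{align*}
By \eqref{eq:shape}, the four coefficients of $y^{\pm1}$ have valuation at least $(m-1)/2\ge1/2$. So the binomial expansions make sense for $(w,n)$ in any polydisc. In each of $e_\delta$ and $e'_\delta$, the coefficient of $y^i$ is an analytic function of norm at most $p^{-|i|_\infty/4}$, where $|\cdot|_\infty$ is the usual absolute value.

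Let $\mH=L\langle y,y^{-1}\rangle^t$. Define an operator $A=A(w,s)$ on $\mH$ by replacing each $\delta$ in $\sU$ with the map $y^n\mapsto e_\delta(w,s+n)\,y^n$. Define $A'$ from $\sU'$ and $e'_\delta$ in the same way. Both operators have norm at most $1$ and are analytic in $(w,s)$. Their matrix entries decay geometrically away from the diagonal. Let $\Pi$ be the unbounded operator $y^n\mapsto p^ny^n$.

Suppose that $0\le s\le w$ are integers. Then $A$ and $A'$ preserve the closed subspaces $\mH_+$ and $\mH_-$ spanned by the $y^n$ with $n\ge-s$ and with $n\le w-s$, respectively. Multiplication by $y^s$ identifies $\mH_0=\mH_+\cap\mH_-$ with $\mP_w^{\,t}$. The formula $\delta z^n=(a+cz)^{w-n}(b+dz)^n$ gives
\begin{equation}\label{eq:UA}
\sU=p^sA\,\Pi,\qquad \sU'=p^{w-s}\,\Pi^{-1}A'\qquad\text{on }\mH_0 .
\end{equation}
By Lemma \ref{lem:AL}, $AA'=A'A=p$ on $\mH_0$. Each $y^n$ lies in $\mH_0$ for a Zariski dense set of pairs $(w,s)$. Therefore
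\begin{equation}\label{eq:inverse}
AA'=A'A=p\qquad\text{on }\mH,\text{ for all }(w,s).
\end{equation}

\subsection{The Fredholm determinant}
Let $\Pi_\pm$ be the bounded operators $y^n\mapsto p^{\max(\pm n,0)}y^n$, and put
\[
\mN(X)=A\,\Pi_+-X\,\Pi_- .
\]
Formally, this is $(A\Pi-X)\Pi_-$.

\begin{lemma}\label{lem:quotient}
Let $0\le s\le w$ be integers and let $0<s+v(X)<w+1$. Then $\mN(X)$ is invertible if and only if $p^sX$ is not an eigenvalue of $U_p$ on $S_{w+2}(\epsilon)$. Its kernel has the same dimension as the eigenspace.
\end{lemma}

\begin{proof}
By \eqref{eq:UA}, it suffices to show that $\mN(X)$ is invertible on $\mH/\mH_0=\mH_+/\mH_0\oplus\mH_-/\mH_0$. On the first summand, $\mN(X)=A\Pi-X$ and $\|A\Pi\|\le|p|^{w-s+1}<|X|$. On the second, $\mN(X)=A-X\Pi^{-1}$. Here $\|A^{-1}\|\le|p|^{-1}$ by \eqref{eq:inverse}, and $\|X\Pi^{-1}\|\le|X|\,|p|^{s+1}<|p|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:D}]
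Let $P_-$ and $P_+$ be the projections onto the spans of the $y^n$ with $n<0$ and with $n\ge0$. By the decay of their entries, $A$ and $A'$ commute with $P_\pm$ modulo compact operators. So $\mT=AP_-+P_+$ is a Fredholm operator, with inverse $p^{-1}A'P_-+P_+$ modulo compact operators. Since $\Pi_+-P_-$ and $\Pi_--P_+$ are compact,
\[
\mN(X)\equiv\mT\cdot(P_--XP_+)\pmod{\text{compact operators}}.
\]
By Lemma \ref{lem:quotient}, $\mT$ has index zero at the integer points with $0\le s\le w$. These points are dense, so it has index zero on all of $\fX^2$.

Choose a constant operator $K$ of finite rank such that $\mT+K$ is invertible at the given point. It remains invertible over a small polydisc $B$. Over each affinoid in $B\times\G_m$, the operator
\[
(P_--XP_+)^{-1}(\mT+K)^{-1}\mN(X)
\]
differs from the identity by a compact operator. Let $D$ be its Fredholm determinant \cite{Se62}. It vanishes exactly where $\mN(X)$ is not invertible, and to order at least $\dim\ker\mN(X)$. Now apply Lemma \ref{lem:quotient}.
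\end{proof}

\begin{corollary}\label{cor:bounded}
The number of $f\in\mF_k$ with $\lfloor v(a_p(f))\rfloor=s$ is bounded independently of $k$ and $s$.
\end{corollary}

\begin{proof}
Lemma \ref{lem:divides} and \eqref{eq:F} bound the number of slopes at most $1$. Together with Lemma \ref{lem:AL}, they also bound the number of slopes at least $w$. So assume that $1\le s\le w-1$. Then $D(w,s,\cdot)$ is non-zero, and it suffices to bound its zeros with $0\le v(X)\le1$. As $\fX^2$ is compact, we may work on a single polydisc $B$.

Write $D=\sum_{n\in\Z}d_nX^n$. Finitely many of the $d_i$ generate the ideal of all the $d_n$. By the open mapping theorem, $d_n=\sum_ic_{n,i}d_i$ with $\|c_{n,i}\|=O(\|d_n\|)$, and $\|d_n\|$ decays faster than any exponential as $n\to\pm\infty$. Hence, wherever $D(w,s,\cdot)\ne0$, the dominant terms for $0\le v(X)\le1$ have indices in a fixed finite range. This bounds the number of zeros.
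\end{proof}

\section{Proof of the main theorem}

Suppose that Theorem \ref{mainthm} fails. Then along an infinite sequence of weights $k$ there are fields $E_k$ of degree at most $d$ that contain $a_p(f)$ for $\gg k$ forms $f\in\mF_k$. Implied constants in this section are independent of $k$, and we pass to subsequences freely. In particular, we assume that $w$ converges to some $w_\infty\in\fX$, with $w\ne w_\infty$.

We will use the following observation several times. Let $I_k\subset\Z\cap[0,k]$ have $\gg k$ elements. Along a subsequence, the measures $\frac1k\sum_{s\in I_k}\delta_s$ converge to a non-zero measure on $\fX$. This limit is bounded by Haar measure, so its support is infinite. Every disc about a point of the support contains $\gg k$ elements of $I_k$. So we may replace $I_k$ by its intersection with an arbitrarily small disc, about a center that avoids any given finite set. We call this \emph{recentering}.

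\subsection{An analytic branch}
For a number field $E$ of degree at most $d$, let $\mathcal W_E$ be the group of $p$-units of $E$ whose complex absolute values are all equal. The orders at the primes above $p$ define a homomorphism
\[
\nu:\mathcal W_E\longrightarrow\Z^d,
\]
where we pad with zeros if necessary. By Kronecker's theorem its kernel is finite. If $f\in\mF_k$ and $a_p(f)\in E$, then $a_p(f)\in\mathcal W_E$ and $\nu(a_p(f))\in[0,dk]^d$.

\begin{lemma}\label{lem:branch}
There are an integer $e\ge1$, an analytic function $X(\tau,s)$ on a polydisc about some $(0,s_\infty)$, elements $\tau_k$ with $\tau_k^e=w-w_\infty$, and sets $I_k\subset\Z\cap[0,k]$ with $\gg k$ elements, such that:
\begin{enumerate}
\item $|X/X(0,s_\infty)-1|<|p|$ everywhere, and $v(X)$ is a constant $v_0\in[0,1)$;
\item for each integer $s$ in the disc with $1\le s\le w-1$, the number $\alpha_{k,s}=p^sX(\tau_k,s)$ is an eigenvalue of $U_p$ on $S_k(\epsilon)$;
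\item for $s\in I_k$, we have $\alpha_{k,s}\in\mathcal W_{E_k}$ and $\nu(\alpha_{k,s})\in[0,dk]^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I_k$ consist of the integers $s\in[1,w-1]$ of the form $\lfloor v(a_p(f))\rfloor$ with $a_p(f)\in E_k$. By Corollary \ref{cor:bounded} it has $\gg k$ elements. After recentering, all pairs $(w,s)$ with $s\in I_k$ lie in one polydisc of Proposition \ref{prop:D}.

Divide $D$ by the largest possible power of $w-w_\infty$, and recenter at a point $s_\infty$ with $D(w_\infty,s_\infty,\cdot)\neq0$. On a smaller polydisc, Weierstrass preparation provides a monic polynomial $R(X)$ with the same zeros as $D$ in an annulus containing $0\le v(X)\le1$. We may take $R$ squarefree. After recentering again, its discriminant is a power of $w-w_\infty$ times a unit.

The local ring at $(w_\infty,s_\infty)$ is regular and henselian, with residue characteristic zero. By Abhyankar's lemma \cite[XIII, \S5]{SGA1}, after enlarging $L$ and substituting $w-w_\infty=\tau^e$, the polynomial $R$ splits into linear factors on a small polydisc. One of its roots $X(\tau,s)$ accounts for $\gg k$ of the values $p^{-s}a_p(f)$ under consideration. We keep the corresponding $s$. Shrinking the polydisc before this choice ensures (1), and (2) follows from Proposition \ref{prop:D}.
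\end{proof}

Let $\log$ be the $p$-adic logarithm with $\log p=0$, and put $g(\tau,s)=\log X(\tau,s)$. This function is analytic, and $g(\tau_k,s)=\log\alpha_{k,s}$.

\subsection{Divided differences}

\begin{lemma}\label{lem:poly}
The function $g$ is a polynomial in $s$.
\end{lemma}

\begin{proof}
Put $J_i=(d+1)i+1$ for $0\le i\le d$, and suppose that $\partial_s^{J_d}g\ne0$. Write $\partial_s^{J_i}g=\tau^{e_i}g_i$ with $g_i(0,\cdot)\ne0$. Then $e_0\le\dots\le e_d$. After recentering, each $|g_i|$ is a non-zero constant.

Let $p^a$ be the largest power of $p$ with $J_d\,p^a<\#I_k$, so that $p^a\asymp k$. Some residue class modulo $p^a$ contains $J_d+1$ elements of $I_k$. Write them as $s_l=s_0+p^ah_l$ for $0\le l\le J_d$. The $h_l$ are distinct integers, bounded independently of $k$. Consider the divided differences
\[
\theta_i=\sum_{l=0}^{J_i}c_{i,l}\,g(\tau_k,s_l),\qquad c_{i,l}=\prod_{l'\le J_i,\ l'\ne l}(h_l-h_{l'})^{-1}.
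\]
Expand $g(\tau_k,\cdot)$ in its Taylor series at $s_0$. The terms of order less than $J_i$ contribute nothing to $\theta_i$. The term of order $J_i$ contributes $p^{aJ_i}\tau_k^{e_i}g_i(\tau_k,s_0)/J_i!$. All later Taylor coefficients are also divisible by $\tau^{e_i}$, so the remaining terms contribute $O(|p|^{a(J_i+1)}|\tau_k|^{e_i})$. For large $k$ we get $|\theta_i|\asymp k^{-J_i}|\tau_k|^{e_i}$. In particular $\theta_i\ne0$, and
\begin{equation}\label{eq:gap}
|\theta_{i'}/\theta_i|\ll k^{-d-1}\qquad\text{for }i'>i.
\end{equation}

On the other hand, the $d+1$ vectors $\sum_lc_{i,l}\,\nu(\alpha_{k,s_l})\in\Q^d$ have bounded denominators and archimedean size $O(k)$. By Cramer's rule they satisfy a non-trivial linear relation with integer coefficients $z_i$ of size $O(k^d)$. Since $\nu$ has finite kernel, it follows that $\sum_iz_i\theta_i=0$. Let $i$ be the least index with $z_i\ne0$. Then $|z_i|\gg k^{-d}$, so by \eqref{eq:gap} the term $z_i\theta_i$ strictly dominates the others. This is a contradiction.
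\end{proof}

\begin{lemma}\label{lem:linear}
There are an integer $b\ge1$ and an algebraic number $\gamma$ with $v(\gamma)=b$ such that $\partial_sg=b^{-1}\log\gamma$ identically.
\end{lemma}

\begin{proof}
Choose $J\ge2$ larger than the degree of $g$ in $s$. Since $\#I_k\gg k$, some real interval of bounded length contains $J$ elements $s_1,\dots,s_J$ of $I_k$. Their Lagrange polynomials $L_1,\dots,L_J$ lie in $b^{-1}\Z[s]$, for an integer $b$ independent of $k$. Writing $\mathcal W_{E_k}\otimes\Q$ additively, put
\[
\beta(s)=\sum_{l=1}^JL_l(s)\,[\alpha_{k,s_l}]=\sum_{i<J}\beta_is^i .
\]
Each $b\beta_i$ comes from $\mathcal W_{E_k}$. As polynomials in $s$, we have
\[
\log\beta(s)=g(\tau_k,s),\qquad v(\beta(s))=s+v_0 .
\]
A number with zero logarithm and zero valuation is a root of unity. Hence $\beta(s)=[\alpha_{k,s}]$ for all $s\in I_k$, and so $\nu(\beta(s))$ has size $O(k)$ on $I_k$.

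Now interpolate at $J$ elements of $I_k$ whose mutual distances are $\gg k$. This shows that $\nu(\beta_i)$ has size $O(k^{1-i})$. As $b\,\nu(\beta_i)$ is an integer vector, $\beta_i=0$ for $i\ge2$ once $k$ is large, and $\nu(\beta_1)$ is bounded.

Let $\gamma_k\in\mathcal W_{E_k}$ represent $b\beta_1$. Then $v(\gamma_k)=b$ and $\partial_sg(\tau_k,\cdot)=b^{-1}\log\gamma_k$. The numbers $\gamma_k$ have bounded degree. They also have bounded height, because $\nu(\gamma_k)$ is bounded and the complex absolute values of $\gamma_k$ are all equal. By Northcott's theorem, one value $\gamma$ occurs infinitely often. The analytic function $\partial_sg-b^{-1}\log\gamma$ then vanishes for infinitely many values of $\tau$, hence identically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Fix an integer $s\ge1$ in the disc. Choose a positive integer $n$ so divisible that $s+nb$ lies in the disc and $|(\gamma/p^b)^n-1|<|p|$. By Lemma \ref{lem:linear} and Lemma \ref{lem:branch}(1),
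\[
X(\tau,s+nb)=(\gamma/p^b)^n\,X(\tau,s).
\]
By Lemma \ref{lem:branch}(2), for all large $k$ in our sequence, both $\alpha_{k,s}$ and $\alpha_{k,s+nb}=\gamma^n\alpha_{k,s}$ are eigenvalues of $U_p$ on $S_k(\epsilon)$. The slope $v(\alpha_{k,s})=s+v_0$ is independent of $k$, and $v(\gamma^n)>0$. This contradicts Proposition \ref{prop:notranslate}.
\end{proof}

\end{document}
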